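\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ue}{\overline{\epsilon}}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title{Optimal randomized tests in random sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies upper confidence limits for one unobserved variable when $n$ out of $n+1$ permutation invariant variables are observed. Li, Zhu and Hayashi evaluated the limit for tests that erase observed failures at random. We solve the optimization over all randomized tests. For binary variables we find the optimum exactly for every $n$. At significance level $\delta$ it lies between the iid limits at levels $\delta$ and $\hat\delta$, where $\delta=2\rme\hat\delta\ln(\rme/\hat\delta)$, and the constant $2\rme$ is best possible. For arbitrary bounded variables we determine the optimal coefficient of $n^{-1/2}$, and we show that the iid limit is attained when $\delta$ is exponentially small. As a consequence, adversarial and nonadversarial verification of a quantum state have the same cost to leading order as $\delta\to0$.
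\end{abstract}

\section{Introduction}

This paper determines the best one-sided test for a single unobserved variable in random sampling without replacement. An adversary prepares $n+1$ variables, each recording whether an item is defective. We inspect $n$ of them, chosen at random, and then accept or reject the last one. A test guarantees the limit $\epsilon$ at significance level $\delta$ if, whenever acceptance has probability at least $\delta$, the expectation of the last variable given acceptance is at most $\epsilon$. This problem underlies the verification of quantum states from an untrusted source \cite{HM,ZH1,ZH2}.

For independent and identically distributed (iid) variables, one compares the number of failures with a threshold and obtains the Clopper--Pearson limit \cite{CP}. The same test performs poorly against an adversary. Li, Zhu and Hayashi \cite{LZH}, extending the zero-threshold analysis of \cite{ZH1,ZH2}, improved it by erasing each observed failure with probability $\lambda$ before the comparison. Their main theorem gives the asymptotic limit of this test when the threshold is proportional to $n$, and \cite{LZH2} adds finite-sample bounds.

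However, a constant factor is lost even with the best $\lambda$. For small $\delta$, the margin above the tolerated failure rate is about twice the iid margin. With threshold zero, about $\rme\,\epsilon^{-1}\ln\delta^{-1}$ observations are needed, against $\epsilon^{-1}\ln\delta^{-1}$ in the iid case. We know of no better guarantee for this problem. General reductions to the iid case \cite{FKMO} require additional samples, and martingale bounds such as \cite{NZ} concern the average over many unobserved rounds.

In this paper we optimize over all tests, and both factors disappear. For binary variables we obtain the exact optimum for every $n$ (Theorems \ref{thm:exact} and \ref{thm:power}). Dropping independence costs at most a logarithmic factor in the significance level, uniformly in $n$ and in the threshold, and we find the sharp constant in this factor (Theorem \ref{thm:price}). Theorem \ref{thm:linear} replaces both parts of the main theorem of \cite{LZH} by optimal values, which are strictly smaller, and it covers all variables with values in $[0,1]$.

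Our starting point is the convex region used in \cite{ZH2,LZH}. The new ingredient is a leave-one-out identity for a function $M_c$, which turns out to be the optimal acceptance probability after scaling and truncation. The function itself is known. Up to normalization it is the wealth of Cover's universal portfolio \cite{Cover}, which is used for confidence bounds under a constant conditional mean \cite{OJ,WR}. Deciding at random in proportion to such a wealth is the idea of the randomized Markov inequality \cite{RM}. For binary variables, our identity reduces to a Stein equation for the binomial distribution \cite{Ehm}.

Section \ref{S2} sets up the problem and states the finite-sample results. Section \ref{S3} treats the linear regime, Section \ref{S4} gives the tests with the largest detection probability, and Section \ref{S5} treats the constant regime. Section \ref{S6} solves the underlying optimization problem, Section \ref{S7} proves the remaining theorems, and Section \ref{S8} concludes. Two auxiliary proofs are placed in the appendices.

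\section{Problem setting}\label{S2}

\subsection{Formulation}

Let $\cY$ be $\{0,1\}$ (the binary case) or $[0,1]$, and put $N:=n+1$. After a random permutation, the variables $Y_1,\dots,Y_N$ have a distribution in the set $\cQ_N$ of permutation invariant distributions on $\cY^N$. A \emph{test} is a measurable function $a:\cY^n\to[0,1]$. The event $A$ of acceptance occurs with probability $a(Y_1,\dots,Y_n)$ given all the variables. The upper confidence limit of the test is
\begin{equation}
\ue(a,\delta):=\sup\{\E_Q[Y_N\mid A] : Q\in\cQ_N,\ Q(A)\ge\delta\},\qquad 0<\delta<1,
\end{equation}
where $\sup\emptyset=-\infty$. Averaging $a$ over permutations changes neither $Q(A)$ nor $\E_Q[Y_Na]$, so we take $a$ to be symmetric. In the binary case it is then a function $a(K)$ of the number of failures $K:=Y_1+\dots+Y_n$.

A useful test must also accept good data. We impose this in two ways:
\begin{align}
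\epsilon^*(k,n,\delta)&:=\inf\{\ue(a,\delta): a(j)=1\text{ for all }j\le k\}\qquad\text{(binary case)},\\
\epsilon^*_p(P,n,\delta)&:=\inf\{\ue(a,\delta): P^n(A)\ge p\}.
\end{align}
Here $P$ is a distribution on $\cY$, and $P^n(A)$ is the \emph{detection probability} for iid data with law $P$. The Bernoulli distribution with mean $\theta$ is denoted by $P_\theta$.

The test of \cite{LZH} retains each failure with probability $\nu:=1-\lambda$ and accepts if at most $l$ failures are retained. We write $\ue_\lambda(l,n,\delta)$ for its limit. It accepts surely when $K\le l$. For $l=\lceil\nu sn\rceil$ it satisfies $P_s^n(A)\ge1/2$, because a binomial variable is at most the ceiling of its mean with probability at least $1/2$ \cite{KB}. Therefore
\begin{equation}\label{eq:compare}
\epsilon^*(l,n,\delta)\le\ue_\lambda(l,n,\delta),\qquad
\epsilon^*_{1/2}(P_s,n,\delta)\le\ue_\lambda(\lceil\nu sn\rceil,n,\delta).
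\end{equation}
For the deterministic test, \cite[Section 6.2]{LZH} gives
\begin{equation}\label{eq:det}
\ue_0(k,n,\delta)=\frac{(k+1)(N-k)-\delta N}{\delta(n-k)N}\quad\text{if }\delta\ge\frac{k+1}{N},
\qquad \ue_0(k,n,\delta)=1\quad\text{otherwise}.
\end{equation}

\subsection{Frequently used notations}

We write $b_{n,k}(\theta):=\binom nk\theta^k(1-\theta)^{n-k}$ and $B_{n,k}(\theta):=\sum_{j\le k}b_{n,j}(\theta)$. For $k<n$, the iid limit $\ue_{\iid}(k,n,\delta)$ is the solution $\epsilon$ of $B_{n,k}(\epsilon)=\delta$. The symbols $\phi$ and $\Phi$ denote the standard normal density and distribution function. The relative entropy is $D(P\|P')$, and $D(s\|\epsilon):=D(P_s\|P_\epsilon)$.

Since $x\ln(\rme/x)$ increases on $(0,1]$, there is a unique $\hat\delta\in(0,\delta)$ with
\begin{equation}\label{eq:hat}
2\rme\,\hat\delta\ln(\rme/\hat\delta)=\delta,\qquad\text{and it satisfies}\quad
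\hat\delta\ge\frac{\delta}{4\rme(\ln\delta^{-1}+3)}.
\end{equation}
The inequality follows by substituting its right side into $2\rme x\ln(\rme/x)$.

For $c<1$ and $\kappa\ge0$, define
\begin{equation}\label{eq:M}
M_c(y_1,\dots,y_n):=N\int_0^{1/(1-c)}\prod_{i=1}^n\bigl[1+t(c-y_i)\bigr]\,dt,\qquad
a_{c,\kappa}:=\min\{1,\kappa M_c\}.
\end{equation}
All factors in the integrand are nonnegative. Hence $M_c$ is positive, nonincreasing in each $y_i$ and nondecreasing in $c$. For binary data with $k$ failures and $0<c<1$, the substitution $\theta=c[1-t(1-c)]$ gives
\begin{equation}\label{eq:Mills}
M_c(k)=\frac{N}{c(1-c)}\int_0^c\frac{b_{n,k}(\theta)}{b_{n,k}(c)}\,d\theta
=\frac{1-B_{n+1,k}(c)}{c(1-c)\,b_{n,k}(c)}.
\end{equation}

\subsection{Properties of the optimal upper confidence limit}

In this subsection the variables are binary, $0\le k<n$ and $0<\delta<1$.

\begin{theorem}\label{thm:exact}
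The optimal limit is
\begin{equation}
\epsilon^*(k,n,\delta)=\min\left\{\ue_0(k,n,\delta),\
\inf_{0<c<1}\left[c+\frac{c(1-c)\,b_{n,k}(c)}{\delta\,(1-B_{n+1,k}(c))}\right]\right\}.
\end{equation}
The value in square brackets is guaranteed by the test $a_{c,\kappa}$ with $\kappa=1/M_c(k)$.
\end{theorem}

The next theorem measures the price of dropping independence.

\begin{theorem}\label{thm:price}
\begin{enumerate}
\item[(a)] For all $k$, $n$ and $\delta$,
\begin{equation}
\ue_{\iid}(k,n,\delta)\le\epsilon^*(k,n,\delta)\le\ue_{\iid}(k,n,\hat\delta),
\end{equation}
and the upper bound is guaranteed by a test $a_{c,\kappa}$ that equals $1$ for $K\le k$.
\item[(b)] The constant $2\rme$ in \eqref{eq:hat} cannot be reduced. For every $0<\Gamma<2\rme$ there are $k,n,\epsilon$, with $\beta:=B_{n,k}(\epsilon)$ arbitrarily small, such that $\epsilon^*(k,n,\Gamma\beta\ln(\rme/\beta))>\epsilon$.
\end{enumerate}
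\end{theorem}

The proofs appear in Sections \ref{S6-3} and \ref{S7-1}.

\section{Asymptotic evaluations in the linear regime}\label{S3}

In the linear regime, the data to be accepted have a fixed distribution $P$, with mean $s<1$ and variance $\sigma^2$. In the binary case the number of tolerated failures is thus about $sn$.

\subsection{Preparations}

Let $Z$ be a standard normal variable. For $v\in\mathbb R$ and $\kappa>0$, define
\begin{equation}
R(x):=\frac{\Phi(-x)}{\phi(x)}=\int_0^\infty\rme^{-xt-t^2/2}\,dt,\qquad
\Pi(v,\kappa):=\E\min\{1,\kappa R(Z-v)\}.
\end{equation}
The function $R$ decreases from $\infty$ to $0$. Let $x_0=x_0(v,\kappa)$ solve $\kappa R(x_0-v)=1$. Fubini's theorem gives
\begin{equation}\label{eq:Pi}
\Pi(v,\kappa)=\Phi(x_0)+\kappa\int_0^\infty\rme^{vt}\,\Phi(-x_0-t)\,dt.
\end{equation}
The derivative $\partial\Pi/\partial\kappa=\int_{x_0}^\infty R(x-v)\phi(x)\,dx$ is positive and continuous, and $\Pi$ runs from $0$ to $1$ as $\kappa$ increases. So $\Pi(v,\kappa)=p$ has a unique solution $\kappa_p(v)$, which is continuous in $v$. For $0<\delta<p<1$, put
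\begin{equation}
C^*(\delta,p):=\min_{v\in\mathbb R}\Bigl[v+\frac{\kappa_p(v)}{\delta}\Bigr].
\end{equation}
The minimum exists. Indeed, for $v<0$ we have $\Pi(v,\kappa)\le\kappa\,\E R(Z-v)=\kappa/|v|$, so $\kappa_p(v)\ge p|v|$, and the bracket tends to $\infty$ as $|v|\to\infty$.

For $r>0$, let $\epsilon_D(P,r)$ be the supremum of the means of all distributions $P'$ on $\cY$ with $D(P\|P')<r$. In the binary case, $\epsilon_D(P_s,r)$ is the root $\epsilon\in(s,1)$ of $D(s\|\epsilon)=r$.

\subsection{Upper confidence limit}

\begin{theorem}\label{thm:linear}
Let $\cY$ be $\{0,1\}$ or $[0,1]$, and let $P$ be a distribution on $\cY$ with mean $s<1$ and variance $\sigma^2$.
\begin{enumerate}
\item[(a)] If $\sigma>0$ and $0<\delta<p<1$, then as $n\to\infty$,
\begin{equation}
\epsilon^*_p(P,n,\delta)=s+C^*(\delta,p)\frac{\sigma}{\sqrt n}+O\Bigl(\frac1n\Bigr).
\end{equation}
\item[(b)] If $r>0$ and $0<p<1$, then as $n\to\infty$,
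\begin{equation}
\epsilon^*_p(P,n,\rme^{-rn})=\epsilon_D(P,r)+o(1).
\end{equation}
No smaller value is possible even when the adversary is restricted to iid distributions.
\end{enumerate}
Both expansions are achieved by tests of the form $a_{c,\kappa}$.
\end{theorem}

The proof is in Section \ref{S7-2}. By \eqref{eq:compare}, the case $P=P_s$, $p=1/2$ is to be compared with Theorem 3.1 of \cite{LZH}, which we recall. Let $z_\delta:=-\Phi^{-1}(\delta)$. For fixed $\delta<1/2$, that theorem, with the best $\lambda$, has the coefficient
\[
C_{\mathrm{LZH}}(\delta):=2\sqrt{z_\delta\,\phi(z_\delta)/\delta}
\]
in place of $C^*(\delta,1/2)$. For $\delta=\rme^{-rn}$ and $0<\lambda<1$, it gives the limit
\begin{equation}
E_{\lambda,s}(r)=\frac{u-\nu s}{\lambda(1-u)+u-\nu s},\qquad\text{where } u\in(s,1)\text{ solves }\ uD\Bigl(\frac{\nu s}{u}\Big\|\nu\Bigr)=r,
\end{equation}
and the trivial limit $E_{\lambda,s}(r)=1$ if there is no such $u$.

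\begin{proposition}\label{prop:compare}
\begin{enumerate}
\item[(a)] $C^*(\delta,1/2)<C_{\mathrm{LZH}}(\delta)$ for every $0<\delta<1/2$.
\item[(b)] $z_\delta\le C^*(\delta,p)-\Phi^{-1}(p)\le z_{\hat\delta}$. As $\delta\to0$, we have $C^*(\delta,1/2)-z_\delta\to0$ and $C^*(\delta,1/2)/C_{\mathrm{LZH}}(\delta)\to1/2$.
\item[(c)] $\epsilon_D(P_s,r)<E_{\lambda,s}(r)$ for all $0\le s<1$, $r>0$ and $0<\lambda<1$.
\end{enumerate}
\end{proposition}

See Appendix \ref{appB} for the proof. Note that $z_\delta$ is the iid coefficient. As a numerical illustration, $(z_\delta,\,C^*(\delta,1/2),\,C_{\mathrm{LZH}}(\delta))$ is about $(1.28,\,2.00,\,3.00)$ for $\delta=0.1$ and about $(2.33,\,3.08,\,4.98)$ for $\delta=0.01$.

\begin{remark}\label{rem:m}
Suppose that $m$ variables remain unobserved and that we bound the conditional expectation of their average. The optimum then lies between $\epsilon_p^*(P,n+m-1,\delta)$ and $\epsilon_p^*(P,n,\delta)$. Indeed, a test may ignore $m-1$ observations, and marginals of permutation invariant distributions are permutation invariant. So Theorem \ref{thm:linear}(a) holds for $m=o(n)$, with error $o(n^{-1/2})$. Theorems \ref{thm:price}(a) and \ref{thm:linear}(b) hold for every $m$, since their lower bounds use only iid distributions.
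\end{remark}

\subsection{Minimum number of required observations}

For $0\le s<\epsilon<1$, let $n^*(s,\epsilon,\delta)$ be the least $n\ge1$ with $\epsilon^*(\lfloor sn\rfloor,n,\delta)\le\epsilon$.

\begin{corollary}\label{cor:n}
We have $n^*(s,\epsilon,\delta)\le\lceil\ln\hat\delta^{-1}/D(s\|\epsilon)\rceil$. For fixed $s$ and $\epsilon$, as $\delta\to0$,
\[
n^*(s,\epsilon,\delta)=\frac{\ln\delta^{-1}}{D(s\|\epsilon)}+O(\ln\ln\delta^{-1}).
\]
\end{corollary}

\begin{proof}
For $k=\lfloor sn\rfloor$, the standard binomial bounds read
$N^{-1}\rme^{-nD(k/n\|\epsilon)}\le B_{n,k}(\epsilon)\le\rme^{-nD(s\|\epsilon)}$,
and $nD(k/n\|\epsilon)=nD(s\|\epsilon)+O(1)$. Now apply Theorem \ref{thm:price}(a) and \eqref{eq:hat}.
\end{proof}

\section{Detection probability under the iid distribution}\label{S4}

We now fix $n$ and $0<\epsilon,\delta<1$ in the binary case, and maximize the detection probability among \emph{valid} tests, that is, tests with $\ue(a,\delta)\le\epsilon$. For $c\le\epsilon$, put $\kappa:=(\epsilon-c)\delta$ and $a_c:=a_{c,\kappa}$. For $c<0$, define a second test by $\tilde a_c(-1):=0$ and
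\begin{equation}\label{eq:greedy}
\tilde a_c(k):=\min\left\{1,\ \frac{N\kappa}{(1-c)(k+1)},\ \frac{N\kappa-(1-c)k\,\tilde a_c(k-1)}{|c|(N-k)}\right\},\qquad 0\le k\le n.
\end{equation}

\begin{theorem}\label{thm:power}
The tests $a_c$ and $\tilde a_c$ are valid. Let $a$ be any valid test with $Q(A)>\delta$ for some $Q\in\cQ_N$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] For some $c\in[0,\epsilon]$, we have $a(k)\le a_c(k)$ for all $k$.
\item[(ii)] For some $c<0$, we have $\E_\theta a\le\max\{\E_\theta a_c,\E_\theta\tilde a_c\}$ for all $\theta\in[0,1]$, where $\E_\theta$ is the expectation under $P_\theta^n$.
\end{enumerate}
If $\theta\,\E_\theta a>\epsilon\delta$ for some $\theta\le\epsilon$, then (i) holds.
\end{theorem}

Thus the largest detection probability at $P_\theta$, whenever it exceeds $\delta$, is obtained by maximizing explicit expressions over the single parameter $c$. In case (i) the improvement is pointwise, so it holds for every distribution of the data. The proof is in Section \ref{S6-3}.

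\section{Asymptotic evaluations in the constant regime}\label{S5}

In the constant regime, the variables are binary and the threshold $k$ is fixed.

\subsection{Upper confidence limit}

\begin{theorem}\label{thm:const}
Fix $k\ge0$.
\begin{enumerate}
\item[(a)] For fixed $0<\delta<1$,
\[
\lim_{n\to\infty}n\,\epsilon^*(k,n,\delta)=\min\left\{\frac{k+1-\delta}{\delta},\
\min_{t\ge0}\left[t+\Bigl(\delta\int_0^1\rme^{tu}(1-u)^k\,du\Bigr)^{-1}\right]\right\}.
\]
\item[(b)] For fixed $r>0$, we have $\lim_{n\to\infty}\epsilon^*(k,n,\rme^{-rn})=1-\rme^{-r}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{S7-3}. The value in (b) is the iid value. By Proposition \ref{prop:compare}(c), it is smaller than the value $E_{\lambda,0}(r)$ obtained in \cite[Theorem 5.1]{LZH}.

\subsection{Minimum number of required observations}

Corollary \ref{cor:n} with $s=0$ shows that $\epsilon^{-1}(\ln\delta^{-1}+\ln\ln\delta^{-1}+O(1))$ observations suffice for $k=0$ and small $\delta$. This removes the factor $\rme$ of \cite{ZH1} and \cite[Lemma 5.4]{LZH}.

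The same gain holds in quantum state verification. Let $\Psi$ be a pure state, and let $\Omega$ be an operator with $0\le\Omega\le I$ and $\Omega\Psi=\Psi$ whose second largest eigenvalue is $1-\nu<1$. An adversary prepares $N$ systems in an arbitrary joint state. We permute them at random, perform the measurement $\{\Omega,I-\Omega\}$ on $n$ of them, and let $K$ count the outcomes $I-\Omega$.

\begin{corollary}\label{cor:q}
Suppose $0<\epsilon<1$ and $B_{n,k}(\nu\epsilon)\le\hat\delta$. There is a test $a(K)$, equal to $1$ for $K\le k$, with the following property. If the acceptance probability is at least $\delta$, then the state of the last system given acceptance has fidelity at least $1-\epsilon$ with $\Psi$. In particular, for $k=0$ it suffices to take
\[
n=\left\lceil\frac{\ln\hat\delta^{-1}}{\ln(1-\nu\epsilon)^{-1}}\right\rceil.
\]
\end{corollary}

\begin{proof}
If the last system were measured too, the $N$ outcomes would be permutation invariant. By Theorem \ref{thm:price}(a), its conditional state $\rho$ satisfies $\operatorname{tr}[(I-\Omega)\rho]\le\nu\epsilon$. The claim follows from $I-\Omega\ge\nu(I-|\Psi\rangle\langle\Psi|)$.
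\end{proof}

The nonadversarial cost is the same expression with $\delta$ in place of $\hat\delta$ \cite{ZH1}. Hence the ratio of the two costs tends to $1$ as $\delta\to0$, for every $\Omega$ and $\epsilon$.

\section{Computation of the optimal upper confidence limit}\label{S6}

\subsection{Supporting lines}

For $y\in\cY^N$, let $y_{-i}$ be $y$ with its $i$th coordinate deleted. Let $\cT(c,\kappa)$ be the set of symmetric tests such that
\begin{equation}\label{eq:T}
\frac1N\sum_{i=1}^N(y_i-c)\,a(y_{-i})\le\kappa\qquad\text{for all }y\in\cY^N.
\end{equation}
This condition is equivalent to $\E_Q[(Y_N-c)a]\le\kappa$ for all $Q\in\cQ_N$. One direction follows by integration, and the other by taking $Q$ uniform on the permutations of $y$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item[(a)] If $\kappa\ge0$ and $a\in\cT(c,\kappa)$, then $\ue(a,\delta)\le c+\kappa/\delta$.
\item[(b)] If $\ue(a,\delta)\le\epsilon$ and $Q_0(A)>\delta$ for some $Q_0\in\cQ_N$, then $a\in\cT(c,(\epsilon-c)\delta)$ for some $c\le\epsilon$.
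\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\E_Q[Y_N\mid A]\le c+\kappa/Q(A)$. For (b), the points
$\bigl(Q(A)-\delta,\ \E_Q[(Y_N-\epsilon)a]\bigr)$ with $Q\in\cQ_N$ form a convex set that misses the open positive quadrant. By the separation theorem there are $\mu_1,\mu_2\ge0$, not both zero, with
\[
\mu_1(Q(A)-\delta)+\mu_2\,\E_Q[(Y_N-\epsilon)a]\le0\qquad\text{for all }Q\in\cQ_N.
\]
Taking $Q=Q_0$ shows that $\mu_2>0$. Now put $c=\epsilon-\mu_1/\mu_2$.
\end{proof}

\subsection{Leave-one-out identity}

\begin{lemma}\label{lem:key}
For $c<1$ and $y\in[0,1]^N$,
\begin{equation}\label{eq:key}
\frac1N\sum_{i=1}^N(y_i-c)\,M_c(y_{-i})=1-\prod_{i=1}^N\frac{1-y_i}{1-c}.
\end{equation}
Moreover, $a_{c,\kappa}\in\cT(c,\kappa)$ for all $\kappa\ge0$.
\end{lemma}

\begin{proof}
Let $W(t):=\prod_{i=1}^N[1+t(c-y_i)]$. By the product rule, the left side of \eqref{eq:key} equals $-\int_0^{1/(1-c)}W'(t)\,dt=W(0)-W(1/(1-c))$, which is the right side.

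For the second claim, we may assume $\kappa>0$. Write $a_{c,\kappa}(y_{-i})=\rho_i\kappa M_c(y_{-i})$ with $\rho_i:=\min\{1,1/(\kappa M_c(y_{-i}))\}$. If $y_i\ge y_j$, then $M_c(y_{-i})\ge M_c(y_{-j})$ and hence $\rho_i\le\rho_j$. Let $\rho\in[0,1]$ be the largest $\rho_i$ with $y_i>c$, or $0$ if there is none. Then $(y_i-c)\rho_i\le(y_i-c)\rho$ for every $i$. So the left side of \eqref{eq:T} is at most $\rho\kappa$ times the left side of \eqref{eq:key}, and this is at most $\kappa$.
\end{proof}

\subsection{Binary case}\label{S6-3}

For a binary vector $y$ with $z$ failures, \eqref{eq:T} reads
\begin{equation}\label{eq:LP}
(1-c)z\,a(z-1)-c(N-z)\,a(z)\le N\kappa,\qquad 0\le z\le N,
\end{equation}
where terms with zero coefficient are omitted. By \eqref{eq:key}, the function $\kappa M_c$ satisfies \eqref{eq:LP} with equality for $1\le z\le N$.

\begin{lemma}\label{lem:greatest}
If $0\le c<1$, $\kappa\ge0$ and $a\in\cT(c,\kappa)$, then $a\le a_{c,\kappa}$ pointwise.
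\end{lemma}

\begin{proof}
The difference $f:=a-\kappa M_c$ satisfies $(1-c)z\,f(z-1)\le c(N-z)f(z)$ for $1\le z\le N$. The case $z=N$ gives $f(n)\le0$, and downward induction gives $f\le0$. Also $a\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $\kappa=1/M_c(k)$, the test $a_{c,\kappa}$ equals $1$ on $\{K\le k\}$. Lemmas \ref{lem:dual}(a) and \ref{lem:key} and Eq.~\eqref{eq:Mills} show that it guarantees the value in square brackets. Together with the deterministic test, this proves the upper bound.

Conversely, let $a=1$ on $\{K\le k\}$ and $\epsilon:=\ue(a,\delta)$. We may assume $\epsilon<1$. By Lemma \ref{lem:dual}(b), $a\in\cT(c,\kappa)$ with $c\le\epsilon$ and $\kappa=(\epsilon-c)\delta$. If $c>0$, Lemma \ref{lem:greatest} gives $1\le\kappa M_c(k)$, that is, $\epsilon\ge c+1/(\delta M_c(k))$. If $c\le0$, all coefficients in \eqref{eq:LP} are nonnegative. Then the indicator of $\{K\le k\}$ also lies in $\cT(c,\kappa)$, so $\epsilon\ge\ue_0(k,n,\delta)$.
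\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
\leavevmode

\step{1} \emph{Reduction to $c<0$.} The second entry in \eqref{eq:greedy} keeps the third one nonnegative at the next index, and the two together give \eqref{eq:LP}. So $\tilde a_c\in\cT(c,\kappa)$, and validity of both families follows from Lemmas \ref{lem:dual}(a) and \ref{lem:key}.

By Lemma \ref{lem:dual}(b), the given test $a$ lies in $\cT(c,\kappa)$ for some $c\le\epsilon$. If $c\ge0$, Lemma \ref{lem:greatest} gives (i). Taking $Q=P_\theta^N$ gives $\theta\,\E_\theta a\le\epsilon\delta+c(\E_\theta a-\delta)$. Under the last hypothesis of the theorem we have $\E_\theta a>\delta$, so this forces $c>0$.

It remains to prove (ii) for $c<0$, and by continuity we may take $0<\theta<1$. Put $\alpha_z:=(1-c)z$, $\gamma_z:=|c|(N-z)$ and $w_k:=b_{n,k}(\theta)$. Constraint $z$ is $\alpha_za(z-1)+\gamma_za(z)\le N\kappa$, and the ratio
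\[
\rho:=\frac{w_z\alpha_z}{w_{z-1}\gamma_z}=\frac{\theta(1-c)}{(1-\theta)|c|}\qquad(1\le z\le n)
\]
does not depend on $z$.

\step{2} \emph{The case $\rho\le1$.} Let $k$ be the first index with $a(k)\ne\tilde a_c(k)$. Constraints $k$ and $k+1$ imply $\Delta:=\tilde a_c(k)-a(k)>0$. Raise $a(k)$ by $\Delta$ and, if $k<n$, lower $a(k+1)$ by $\min\{a(k+1),\alpha_{k+1}\Delta/\gamma_{k+1}\}$. Constraint $k$ holds because it holds for $\tilde a_c$. In constraint $k+1$, the left side is either unchanged or equal to $\alpha_{k+1}\tilde a_c(k)\le N\kappa$. No other left side increases. The value $\E_\theta a$ gains at least $w_k\Delta(1-\rho)\ge0$. Repeating this operation turns $a$ into $\tilde a_c$.

\step{3} \emph{The case $\rho>1$.} Let $k$ be the last index with $a(k)\ne a_c(k)$. Either $a_c(k)=1$, or $a_c=\kappa M_c$ at all indices from $k$ on, in which case $a_c$ meets constraint $k+1$ with equality. In both cases $\Delta:=a_c(k)-a(k)>0$. Raise $a(k)$ by $\Delta$ and, if $k>0$, lower $a(k-1)$ by $\min\{a(k-1),\gamma_k\Delta/\alpha_k\}$. Constraint $k+1$ holds because it holds for $a_c$. In constraint $k$, the left side is either unchanged or equal to $\gamma_ka_c(k)\le N\kappa$. The value $\E_\theta a$ gains at least $w_k\Delta(1-1/\rho)\ge0$. Repeating this operation turns $a$ into $a_c$.
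\end{proof}

\section{Proofs of Theorems \ref{thm:price}, \ref{thm:linear} and \ref{thm:const}}\label{S7}

\subsection{Proof of Theorem \ref{thm:price}}\label{S7-1}

\begin{proof}[Proof of (a)]
For the lower bound, take $Q=P_\theta^N$ with $\theta=\ue_{\iid}(k,n,\delta)$. For the upper bound, let $\epsilon:=\ue_{\iid}(k,n,\hat\delta)$, so that $\beta:=B_{n,k}(\epsilon)=\hat\delta$. Put $q:=b_{n,k}(\epsilon)/\beta$ and $d:=(n-k)\epsilon q$, and choose
\[
c:=\epsilon-\frac{\epsilon(1-\epsilon)}{d+1}\in(0,\epsilon).
\]

\step{1} \emph{The numerator in Theorem \ref{thm:exact}.} Lemma \ref{lem:binom} gives $d\ge n\epsilon-k$, and hence $(n+2)\epsilon-k-1\le d+1$. Using $1+x\le\rme^x$ and then Lemma \ref{lem:binom} again, we get
\begin{align*}
\frac{c(1-c)b_{n,k}(c)}{\epsilon-c}
&=(d+1)\,q\beta\,\Bigl(1-\frac{1-\epsilon}{d+1}\Bigr)^{k+1}\Bigl(1+\frac{\epsilon}{d+1}\Bigr)^{n-k+1}\\
&\le(d+1)\,q\beta\,\exp\Bigl(\frac{(n+2)\epsilon-k-1}{d+1}\Bigr)
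\le\rme\beta(1+2\ln\beta^{-1})=\delta-\rme\beta.
\end{align*}

\step{2} \emph{The denominator.} We have
\[
-\frac{d}{d\theta}\ln B_{n,k}(\theta)=\frac{n-k}{1-\theta}\cdot\frac{b_{n,k}(\theta)}{B_{n,k}(\theta)}.
\]
This increases with $\theta$, because $B_{n,k}(\theta)/b_{n,k}(\theta)$ is a polynomial in $(1-\theta)/\theta$ with nonnegative coefficients. Hence
\[
\ln\frac{B_{n,k}(c)}{\beta}\le(\epsilon-c)\frac{(n-k)q}{1-\epsilon}=\frac d{d+1}\le1.
\]
So $B_{n+1,k}(c)\le B_{n,k}(c)\le\rme\beta$, and $\delta(1-B_{n+1,k}(c))\ge\delta-\rme\beta$. Together with Step 1, this shows that the bracket in Theorem \ref{thm:exact} is at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of (b)]
As $s\uparrow\epsilon$, we have $D(s\|\epsilon)\sim(\epsilon-s)^2/(2\epsilon(1-\epsilon))$. So we can fix $0<s<\epsilon<1$ with
\begin{equation}\label{eq:choice}
\Gamma D(s\|\epsilon)<\frac{\rme(\epsilon-s)^2}{\epsilon(1-s)}.
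\end{equation}
Let $k=\lceil sn\rceil$ and $\delta=\Gamma\beta\ln(\rme/\beta)$, and note that $\beta=\rme^{-nD(s\|\epsilon)+o(n)}$. Suppose that $\epsilon^*(k,n,\delta)\le\epsilon$ for infinitely many $n$. For large $n$, Eq.~\eqref{eq:det} gives $\ue_0(k,n,\delta)=1$. Since $M_c(k)$ is continuous in $c$, Theorem \ref{thm:exact} then provides $c\in[0,\epsilon)$ with $\delta\ge1/((\epsilon-c)M_c(k))$.

Fix $c_1\in(s,\epsilon)$. If $c\le c_1$, then
\[
\delta\ge1/M_{c_1}(k)\ge c_1(1-c_1)b_{n,k}(c_1)=\rme^{-nD(s\|c_1)+o(n)},
\]
which fails for large $n$. So $c>c_1$. The function $\ln[x(1-x)b_{n,k}(x)]$ is concave. On $[c_1,\epsilon]$ its slope is therefore at most $-\tau$, where $\tau:=((n+2)c_1-k-1)/(c_1(1-c_1))>0$. By \eqref{eq:Mills}, the inequality $\rme^x\ge\rme x$, and Lemma \ref{lem:binom},
\[
\delta\ge\epsilon(1-\epsilon)b_{n,k}(\epsilon)\frac{\rme^{\tau(\epsilon-c)}}{\epsilon-c}
\ge\rme\tau\,\epsilon(1-\epsilon)b_{n,k}(\epsilon)
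\ge\rme\tau(1-\epsilon)\frac{n\epsilon-k}{n-k}\,\beta.
\]
Divide by $n\beta$, let $n\to\infty$, and then let $c_1\uparrow\epsilon$. The result contradicts \eqref{eq:choice}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}\label{S7-2}

For part (a), let $Y_1,\dots,Y_N$ be iid with law $P$, and put $S_n:=\sum_{i\le n}(Y_i-s)/(\sigma\sqrt n)$. We use the central limit theorem in two quantitative forms \cite[Chapter 3]{CGS}. The estimate $\E f(S_n)-\E f(Z)=O(n^{-1/2})$ holds uniformly over monotone functions $f:\mathbb R\to[0,1]$ (Berry--Esseen), and also uniformly over $1$-Lipschitz functions $f$.

\begin{lemma}\label{lem:gauss}
Let $c_n:=s+v\sigma/\sqrt n$ and $\kappa_n:=\kappa\sigma/\sqrt n$. Uniformly for $(v,\kappa)$ in compact subsets of $\mathbb R\times(0,\infty)$,
\[
\Pi(v,\kappa)-O(n^{-1/2})\le\E\,a_{c_n,\kappa_n}\le\sup_{a\in\cT(c_n,\kappa_n)}\E\,a\le\Pi(v,\kappa)+O(n^{-1/2}).
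\]
\end{lemma}

\begin{proof}
The middle inequality is Lemma \ref{lem:key}. For large $n$ we have $0<c_n<1$, and $x_0=x_0(v,\kappa)$ stays bounded. Put $\omega:=1/(\sigma\sqrt n)$.

\step{1} \emph{Lower bound.} Let $\xi_i:=\omega(c_n-Y_i)$ and $V:=\sum_{i\le n}\xi_i^2$. Then $|\xi_i|\le\omega$ and $\sum_{i\le n}\xi_i=v-S_n$. Also $\E V=1+v^2/n$ and $\operatorname{Var}V\le n\omega^4$, so $\E|V-1|=O(n^{-1/2})$. The substitution $t=\omega\tau$ in \eqref{eq:M} gives
\[
\kappa_nM_{c_n}\ge\kappa\int_0^{1/(2\omega)}\prod_{i=1}^n(1+\tau\xi_i)\,d\tau.
\]
Let $\tilde S:=\max\{S_n,x_0\}$. Since $\ln(1+x)\ge x-x^2/2-|x|^3$ for $|x|\le1/2$, and $\rme^{-x}\ge1-x$, the integrand is at least
\[
\rme^{-\tau(\tilde S-v)-\tau^2/2}\Bigl(1-\frac{\tau^2}2|V-1|-n\omega^3\tau^3\Bigr).
\]
For $n\ge8$ this expression is negative when $\tau>1/(2\omega)$, so we may integrate it over $[0,\infty)$. As $\tilde S\ge x_0$, we obtain
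\[
\kappa_nM_{c_n}\ge\kappa R(\tilde S-v)-O(|V-1|+n^{-1/2})
\]
with a deterministic constant. Here $\kappa R(\tilde S-v)=\min\{1,\kappa R(S_n-v)\}$, so the same bound holds for $a_{c_n,\kappa_n}$. Taking expectations and using the Berry--Esseen bound proves the first inequality.

\step{2} \emph{A distribution for the adversary.} Define
\[
g(x):=\int_0^{\max\{x-x_0,0\}}\rme^{vt}\,dt.
\]
Then $g\ge0$, and $g'(x)-vg(x)=\mathbf 1\{x>x_0\}$ for $x\ne x_0$. Let $\zeta:=\omega(Y_N-s)$. The measure with density $g(S_n+\zeta)$ with respect to $P^N$ is a nonnegative multiple of an element of $\cQ_N$. Also $(Y_N-c_n)\sqrt n/\sigma=n\zeta-v$. Hence every $a\in\cT(c_n,\kappa_n)$ satisfies
\begin{equation}\label{eq:H}
\E[a\,H(S_n)]\le\kappa\,\E g(S_n+\zeta),\qquad H(x):=\E[(n\zeta-v)g(x+\zeta)].
\end{equation}

\step{3} \emph{Upper bound.} Away from $x_0$, the functions $g,g',g''$ are $O(\rme^{C|x|})$ for a constant $C$. By Hoeffding's lemma, $\E\rme^{C|S_n|}=O(1)$. We have $\E\zeta=0$, $\E\zeta^2=1/n$ and $|\zeta|\le\omega$. For $|x-x_0|>\omega$, Taylor's formula therefore gives
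\[
H(x)=\mathbf 1\{x>x_0\}+O(\omega\rme^{C|x|}).
\]
For $|x-x_0|\le\omega$, we have $g(x+\zeta)=O(\omega)$ and so $H(x)=O(1)$. The variable $S_n$ lies in this interval with probability $O(n^{-1/2})$. Thus
\begin{equation}\label{eq:Herr}
\E\bigl|H(S_n)-\mathbf 1\{S_n>x_0\}\bigr|=O(n^{-1/2}).
\end{equation}
The bound on $g'$ gives $\E g(S_n+\zeta)=\E g(S_n)+O(n^{-1/2})$. Moreover, $\E g(S_n)=\E g(Z)+O(n^{-1/2})$. For $v\le0$ this holds because $g$ is $1$-Lipschitz. For $v>0$, the function $g$ differs from $(\rme^{v(x-x_0)}-1)/v$ by a $1$-Lipschitz function, and expanding the cumulant generating function gives $\E\rme^{vS_n}=\rme^{v^2/2}+O(v^3n^{-1/2})$.

Combining these estimates with \eqref{eq:H} and \eqref{eq:Herr}, we find
\[
\E\,a\le\Pr(S_n\le x_0)+\E[a\,\mathbf 1\{S_n>x_0\}]\le\Phi(x_0)+\kappa\,\E g(Z)+O(n^{-1/2}).
\]
Since $\E g(Z)=\int_0^\infty\rme^{vt}\Phi(-x_0-t)\,dt$, the main term is $\Pi(v,\kappa)$ by \eqref{eq:Pi}.
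\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}(a)]
Write $C^*=C^*(\delta,p)$, and let $v$ attain the minimum that defines it. Take $\kappa=\kappa_p(v)+C_1/\sqrt n$ with a large constant $C_1$. Since $\partial\Pi/\partial\kappa>0$, Lemma \ref{lem:gauss} gives $\E\,a_{c_n,\kappa_n}\ge p$ for large $n$. By Lemma \ref{lem:dual}(a), the limit of this test is at most $c_n+\kappa_n/\delta=s+C^*\sigma/\sqrt n+O(1/n)$.

Conversely, let $\E\,a\ge p$ and write $\ue(a,\delta)=s+C_n\sigma/\sqrt n$. We may assume $C_n\le C^*$. By Lemma \ref{lem:dual}(b), $a\in\cT(c_n,\kappa_n)$ for some $v\le C_n$ and $\kappa=(C_n-v)\delta$. If $v<0$, the choice $Q=P^N$ yields $|v|p\le\kappa\le(C^*+|v|)\delta$. As $p>\delta$, both $v$ and $\kappa$ are bounded independently of $a$ and $n$.

Apply Lemma \ref{lem:gauss} with $\kappa':=\max\{\kappa,\kappa_p(v)/2\}$ in place of $\kappa$. It gives $\Pi(v,\kappa')\ge p-O(n^{-1/2})$, and hence $\kappa'\ge\kappa_p(v)-O(n^{-1/2})$. So $\kappa'=\kappa$ for large $n$, and $C_n=v+\kappa/\delta\ge C^*-O(n^{-1/2})$.
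\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}(b)]
\leavevmode

\step{1} \emph{Lower bound.} Let $D(P\|P')<r'<r$. By the law of large numbers, the likelihood ratio $dP^n/dP'^n$ is at most $\rme^{nr'}$ with $P^n$-probability tending to $1$. So $P^n(A)\ge p$ implies $P'^n(A)\ge\rme^{-nr'}p/2\ge\rme^{-nr}$ for large $n$. The upper confidence limit is then at least the mean of $P'$.

\step{2} \emph{A dual bound.} Let $\epsilon_D(P,r)<c'<c<1$; if no such numbers exist, nothing remains to prove. The following argument is the duality of Honda and Takemura \cite{HT}. Let $t$ maximize the concave function $J(t):=\E_P\ln[1+t(c'-Y)]$ on $[0,1/(1-c')]$, and put $w(y):=1+t(c'-y)$. Since $c'>s$, we have $t>0$. The first-order condition gives $\E_P[1/w]\le1$, with equality unless $w(1)=0$.

Let $P'$ be the measure $dP/w$, completed to a probability by an atom at $1$. Then $\E_{P'}w=1$, so $P'$ has mean $c'$. Also $D(P\|P')\le J(t)$. The definition of $\epsilon_D(P,r)$ now gives $J(t)\ge r$.

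\step{3} \emph{Upper bound.} By Step 2, $\E_P\ln[1+t(c-Y)]>r$. So there is a compact interval $I\subset(0,1/(1-c))$ around $t$ such that the bounded function
\[
\psi(y):=\frac1{|I|}\int_I\ln[1+u(c-y)]\,du
\]
has $\E_P\psi>r$. Jensen's inequality gives $M_c\ge N|I|\exp\sum_{i\le n}\psi(Y_i)$, which exceeds $n\rme^{rn}$ with probability tending to $1$. Hence the test $a_{c,\kappa}$ with $\kappa=\rme^{-rn}/n$ has detection probability tending to $1$. Its limit is at most $c+1/n$, by Lemmas \ref{lem:dual}(a) and \ref{lem:key}. Finally, let $c\downarrow\epsilon_D(P,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:const}}\label{S7-3}

By \eqref{eq:det}, $n\,\ue_0(k,n,\delta)\to(k+1-\delta)/\delta$. So in Theorem \ref{thm:exact} only the values $c=t/n$ with $0\le t\le(k+1)/\delta$ matter for large $n$, and larger $t$ do not affect the claimed limit either. On this range, \eqref{eq:M} shows that $M_{t/n}(k)/n\to\int_0^1\rme^{tu}(1-u)^k\,du$ uniformly. This proves (a).

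For $\delta=\rme^{-rn}$, Eq.~\eqref{eq:hat} gives $\hat\delta=\rme^{-rn+o(n)}$. Since $n^{-1}\ln B_{n,k}(\epsilon)\to\ln(1-\epsilon)$ for $0<\epsilon<1$, both bounds in Theorem \ref{thm:price}(a) tend to $1-\rme^{-r}$. This proves (b). \qed

\section{Conclusion}\label{S8}

We have found the optimal randomized tests for one unobserved variable in random sampling without replacement. For binary variables, the optimum is explicit for every sample size. It differs from the iid optimum by at most a logarithmic factor in the significance level, with the sharp constant $2\rme$. For bounded variables, we have determined the optimal coefficient of $n^{-1/2}$ and shown that the iid value is attained at exponentially small significance levels. Two questions remain open: the exact finite-sample optimum for nonbinary variables, and the coefficient of $n^{-1/2}$ when the number of unobserved variables is comparable to $n$.

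\appendix

\section{A useful lemma on binomial probabilities}\label{appA}

\begin{lemma}\label{lem:binom}
Let $0\le k<n$ and $0<\epsilon<1$. Put $\beta:=B_{n,k}(\epsilon)$, $q:=b_{n,k}(\epsilon)/\beta$ and $d:=(n-k)\epsilon q$. Then
\[
d\ge n\epsilon-k,\qquad(d+1)q\le1+2\ln\beta^{-1}.
\]
\end{lemma}

\begin{proof}
Let $K$ be binomial with parameters $n$ and $\epsilon$, and abbreviate $b_j=b_{n,j}(\epsilon)$ and $B_j=B_{n,j}(\epsilon)$. Induction on $k$ gives de Moivre's identity $\sum_{j\le k}(n\epsilon-j)b_j=(n-k)\epsilon b_k$ (see \cite{DZ}). Hence
\[
d=\E[n\epsilon-K\mid K\le k]=n\epsilon-k+\mu,\qquad \mu:=\E[k-K\mid K\le k]\ge0.
\]
This proves the first inequality.

Put $x:=\E[K\mid K\le k]/n=\epsilon-d/n$, so that $x<\epsilon$ and $x\le k/n$. For $t\ge0$, Jensen's inequality gives $\beta\rme^{-tnx}\le\E\rme^{-tK}=(1-\epsilon+\epsilon\rme^{-t})^n$. Optimizing over $t$ yields
\[
\ln\beta^{-1}\ge nD(x\|\epsilon)=n\int_x^\epsilon\frac{u-x}{u(1-u)}\,du
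\ge\frac d{2\epsilon}\cdot\frac{\epsilon-x}{1-x}
\ge\frac d{2\epsilon}\cdot\frac{n\epsilon-k}{n-k}=\frac{(n\epsilon-k)q}2.
\]

Next, $b_{j-1}/b_j$ increases with $j$, and $B_j/b_j=1+(b_{j-1}/b_j)(B_{j-1}/b_{j-1})$. By induction, $B_j/b_j$ increases with $j$. So $B_{j-1}/B_j\le1-q$ for $j\le k$, and
\[
\mu+1=\sum_{i=0}^k\frac{B_{k-i}}{B_k}\le\sum_{i\ge0}(1-q)^i=\frac1q.
\]
Therefore $(d+1)q=(n\epsilon-k)q+(\mu+1)q\le2\ln\beta^{-1}+1$.
\end{proof}

\section{Proof of Proposition \ref{prop:compare}}\label{appB}

\begin{proof}[Proof of (a)]
Let $\tau:=\sqrt{\phi(z_\delta)/(z_\delta\delta)}$ and $\alpha(x):=\Phi(-x/\tau)$, so that $\E\alpha(Z)=1/2$. With $y=-x/\tau$ and $w=\Phi(y)$, we have
\[
x\alpha(x)-\alpha'(x)=-\tau y\Phi(y)+\phi(y)/\tau=:F(w).
\]
The derivative $F'(w)=-\tau R(-y)-(\tau+1/\tau)y$ is strictly decreasing, so $F$ is strictly concave. Also $F(\delta)/\delta=C_{\mathrm{LZH}}(\delta)$.

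Put $v:=F'(\delta)$ and $\kappa:=F(\delta)-v\delta$. Then $(x-v)\alpha(x)-\alpha'(x)\le\kappa$, with equality at only one point. Multiplying by $\phi(x-v)$ and integrating from $x$ to $\infty$ gives $\alpha(x)<\kappa R(x-v)$. Hence $\kappa>0$ and $\Pi(v,\kappa)>1/2$. It follows that $\kappa_{1/2}(v)<\kappa$, and so $C^*(\delta,1/2)<v+\kappa/\delta=C_{\mathrm{LZH}}(\delta)$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $k_n$ be the least integer with $B_{n,k_n}(1/2)\ge p$. By the Neyman--Pearson lemma, $P^n_{1/2}(A)\ge p$ implies $P_\theta^n(A)\ge B_{n,k_n-1}(\theta)$ for $\theta>1/2$. Together with Theorem \ref{thm:price}(a), this gives for large $n$
\[
\ue_{\iid}(k_n-1,n,\delta)\le\epsilon^*_p(P_{1/2},n,\delta)\le\ue_{\iid}(k_n,n,\hat\delta).
\]
The two inequalities in (b) follow from the central limit theorem and Theorem \ref{thm:linear}(a). Since $(\ln\Phi)'(x)\ge|x|$ for $x<0$, we have $z_{\hat\delta}-z_\delta\le\ln(\delta/\hat\delta)/z_\delta$ for $\delta<1/2$. This tends to $0$ by \eqref{eq:hat}, because $z_\delta\sim\sqrt{2\ln\delta^{-1}}$. Finally, $\phi(z_\delta)/\delta\sim z_\delta$, so $C_{\mathrm{LZH}}(\delta)\sim2z_\delta$.
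\end{proof}

\begin{proof}[Proof of (c)]
We may assume $E:=E_{\lambda,s}(r)<1$. The function $f(u):=uD(\nu s/u\,\|\,\nu)$ tends to $0$ as $u\downarrow s$, and its derivative $f'(u)=\ln\frac{u-\nu s}{\lambda u}$ is nondecreasing. Hence $r=f(u)\le(u-s)f'(u)$. By the definition of $E$,
\[
\ln\frac E{1-E}-\ln\frac u{1-u}=f'(u)>0.
\]
The derivative of $D(s\|\theta)$ with respect to $\ln\frac\theta{1-\theta}$ is $\theta-s$. Therefore $D(s\|E)\ge D(s\|u)+(u-s)f'(u)>r$, which means $E>\epsilon_D(P_s,r)$.
\end{proof}

\end{document}
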